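\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\begin{frontmatter}

\title{Three Hamming Balls for the \texorpdfstring{$k$}{k}-Distinct Language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-distinct language $L_{k,n}$ consists of the words formed by at most
$k$ pairwise different symbols from $[n]$. Ben Basat recently constructed a
nondeterministic finite automaton (NFA) of size $3.918^k n^{O(1)}$ for this
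language, using the small Witt design, two rounds of layer compression, and a
computer-checked numerical estimate. We give a short, self-contained proof of
this theorem that also lowers the base to $3.66$.

The proof rests on one explicit gadget, whose states are the sets in three
Hamming balls. A product of binomial coefficients shows that the gadget accepts
many words, and standard hashing turns it into an NFA for $L_{k,n}$. The
construction is deterministic, and its constant can be checked by hand.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Call a word \emph{repetition-free} if its symbols are pairwise different. For
$1\le k\le n$, the \emph{$k$-distinct language} is
\[
  L_{k,n}\triangleq
  \{w\in[n]^*:\ |w|\le k\text{ and $w$ is repetition-free}\}\ .
\]
We seek a small NFA for $L_{k,n}$. The size of an NFA with state set $Q$ and
transition set $\Delta$ is $|Q|+|\Delta|$, and $\varepsilon$-transitions are
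not allowed. The notation $n^{O(1)}$ includes absolute constant factors.

Ben-Basat, Gabizon, and Zehavi~\cite{BGZ} showed that the best possible
exponential base lies between $2$ and $4$. Ben Basat~\cite{BenBasat} then proved
the upper bound
\[
  2^{1.96992k}n^{O(1)}<3.918^k n^{O(1)}
\]
on both the size and the deterministic construction time. We prove this theorem
by a simpler argument and with a smaller base.

\subsection{Related work}

The closest work is~\cite{BenBasat}, which contains the only earlier proof of a
base below $4$ that we know. That proof starts from a $200$-state gadget built
on the Witt design $S(4,5,11)$, multiplies eleven copies, and removes the middle
layers of the product. It then repeats the multiplication and removal with a
growing number of copies, and optimizes the distribution of their loads.

We take two ideas from~\cite{BenBasat}. The first is to store the symbols
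already read near the start of a word, and a guess of the remaining symbols near
its end. The second is to solve the problem for length about $\sqrt k$ by
hashing into a gadget, and then to take a product, so that transitions cost
little more than states. We do not use designs, separating families, layer
compression, or load distributions, and we invoke no result of~\cite{BenBasat}.

The other ingredients also have a history. Hashing symbols to colors is
color-coding~\cite{AYZ}, and H\"uffner, Wernicke, and Zichner~\cite{HWZ} showed
the benefit of having more colors than symbols. We split the colors into two
palettes, one of which tends to be used early. This is a relaxed form of
divide-and-color~\cite{KMRR}. Zehavi~\cite{Zehavi} and especially
Tsur~\cite{Tsur} used such splits to speed up representative-family algorithms
for $k$-Path. A similar bias appears in recent space--time tradeoffs for the
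traveling salesman problem, which cover all permutations by relabeled copies of
a small set family with many chains~\cite{DK,ANW}. Finally, our passage from
short to long words is the splitter method of Naor, Schulman, and
Srinivasan~\cite{NSS}, with the hash functions of Fredman, Koml\'os, and
Szemer\'edi~\cite{FKS}. Our contribution is the gadget of
Section~\ref{sec:balls} and its analysis.

\subsection{Overview of our results}

Our exponential base is
\[
  \gamma\triangleq\e\cdot2^{1/3}\cdot3^{5/2}\cdot5^{-5/3}=3.651\ldots\ .
\]

\begin{theorem}[Main theorem]\label{thm:main}
There is a deterministic algorithm that, given $1\le k\le n$, outputs an acyclic
NFA recognizing $L_{k,n}$. Both $|Q|+|\Delta|$ and the running time are at most
\[
  \gamma^k\,2^{O(\sqrt k\log(2k))}n^{O(1)}
  \le3.66^k n^{O(1)}
  \le2^{1.96992k}n^{O(1)}\ .
\]
\end{theorem}

The NFA counts the symbols it reads. Accepting only at count $k$ therefore gives
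the same bound for the repetition-free words of length exactly $k$.

Here is the idea. Hash a word of length $q$ into a set $C$ of $2q$ colors, and
let a state be a set of colors that may no longer be read. We pay for the number
of states times the number of hashes. Storing the past in the first half of the
word and the future in the second half uses the Hamming balls of radius $q/2$
around $\varnothing$ and $C$. This takes roughly $3.08^q$ states and $1.36^q$
hashes, and the product exceeds $4^q$.

We add a third ball, centered at a fixed half $A$ of $C$, and shrink all three
radii to $q/3$. The number of states falls to roughly $2.46^q$. A successful
hash must now favor $A$ early in the word and avoid it late in the word, but
this raises the number of hashes only to roughly $1.48^q$. The product is
$\gamma^q$, up to polynomial factors.

Section~\ref{sec:gadgets} views set families as automata,
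Section~\ref{sec:balls} analyzes the three balls, and
Section~\ref{sec:amplification} builds the full NFA. The running time is checked
in \ref{app:time}.

\section{Set families as gadgets}\label{sec:gadgets}

For sets $U,V$ and a symbol $a$, write
\[
  U\xrightarrow{a}V
  \qquad\text{if}\qquad
  U\subseteq V\ \text{ and }\ a\in V\setminus U\ .
\]
The set $V\setminus U$ may contain other symbols besides $a$.

\begin{definition}[Gadget]
A \emph{gadget} over a finite alphabet $C$ is a family $\cF\subseteq2^C$ with
$\varnothing\in\cF$. It \emph{accepts} a word $y_1\cdots y_j$ if it contains a
path
\[
  \varnothing=U_0\xrightarrow{y_1}U_1\xrightarrow{y_2}\cdots
  \xrightarrow{y_j}U_j\ .
\]
\end{definition}

We apply maps between alphabets to words symbol by symbol.

\begin{lemma}[Soundness and hashing]\label{lem:basic}
Let $\cF$ be a gadget over $C$.
\begin{enumerate}[label=(\alph*)]
  \item Every word accepted by $\cF$ is repetition-free.
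  \item If $h:D\to C$ is a map and $\cF$ accepts $h(w)$, then the gadget
        $\{h^{-1}(U):U\in\cF\}$ over $D$ accepts $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the symbols $y_i$ lie in the pairwise disjoint sets
$U_i\setminus U_{i-1}$. For (b), $U\xrightarrow{h(a)}V$ implies
$h^{-1}(U)\xrightarrow{a}h^{-1}(V)$.
\end{proof}

\section{The three-ball gadget}\label{sec:balls}

Let $t$ be a positive integer and put $q\triangleq12t$. Let $A$ and $B$ be
disjoint sets of $q$ colors each, and put $C\triangleq A\cup B$. With
$\triangle$ denoting symmetric difference, our gadget is
\[
  \cF\triangleq
  \bigl\{U\subseteq C:\ |U\mathbin{\triangle}Z|\le4t
  \text{ for some }Z\in\{\varnothing,A,C\}\bigr\}\ .
\]
By the binomial theorem,
\begin{equation}\label{eq:size}
  |\cF|\le3\sum_{j=0}^{4t}\binom{24t}{j}
  \le3\sum_{j=0}^{24t}\binom{24t}{j}5^{4t-j}
  =3\left(\frac{6^{24}}{5^{20}}\right)^{t}.
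\end{equation}

\subsection{Words that the gadget accepts}

\begin{definition}[Good word]\label{def:good}
Cut a word $y\in C^q$ into three parts of length $4t$. The word is \emph{good}
if it is repetition-free, its parts have the color counts
\[
\begin{array}{l|ccc}
  &\text{first part}&\text{middle part}&\text{last part}\\
  \hline
  \text{colors from }A&3t&2t&t\\
  \text{colors from }B&t&2t&3t
\end{array}
\]
and no prefix of the middle part has more colors from $B$ than from $A$.
\end{definition}

\begin{lemma}[Three balls suffice]\label{lem:accept}
The gadget $\cF$ accepts every good word.
\end{lemma}

\begin{proof}
Let $y_1\cdots y_q$ be good. For $0\le i\le q$, its past
$P_i\triangleq\{y_1,\ldots,y_i\}$ and its future
$S_i\triangleq\{y_{i+1},\ldots,y_q\}$ are disjoint. Define
\[
  U_i\triangleq(Z_i\cup P_i)\setminus S_i\ ,
  \qquad\text{where}\qquad
  Z_i\triangleq
  \begin{cases}
    \varnothing&\text{if }i<4t,\\
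    A&\text{if }4t\le i\le8t,\\
    C&\text{if }i>8t.
  \end{cases}
\]
As $i$ increases, $Z_i$ and $P_i$ can only grow and $S_i$ shrinks, so
$U_{i-1}\subseteq U_i$. Also $y_i\in P_i\subseteq U_i$, whereas
$y_i\notin U_{i-1}$ because $y_i\in S_{i-1}$. Hence
$U_{i-1}\xrightarrow{y_i}U_i$, and $U_0=\varnothing$.

It remains to check that $d_i\triangleq|U_i\mathbin{\triangle}Z_i|$ is at most
$4t$. For $i<4t$ we have $d_i=|P_i|<4t$, and for $i>8t$ we have $d_i=|S_i|<4t$.
For $4t\le i\le8t$,
\[
  d_i=|P_i\cap B|+|S_i\cap A|\ .
\]
The color counts give $d_{4t}=t+(2t+t)=4t$. Within the middle part, each color
from $A$ lowers $d_i$ by one and each color from $B$ raises it by one. The
prefix condition therefore keeps $d_i\le4t$.
\end{proof}

\subsection{Counting the good words}

Let $p$ be the probability that a uniformly random word in $C^q$ is good.

\begin{lemma}[States times hashes]\label{lem:count}
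We have $|\cF|/p\le\gamma^q q^{O(1)}$.
\end{lemma}

\begin{proof}
First choose which positions take their colors from $B$. The first and last
parts each allow $\binom{4t}{t}$ choices. The choices for the middle part are
the Dyck words of length $4t$, counted by the Catalan number
$\frac1{2t+1}\binom{4t}{2t}$. Each palette now has $q/2$ positions, which can
be filled with distinct colors in $q!/(q/2)!$ ways. Thus
\[
  p=\binom{4t}{t}^{2}\cdot\frac1{2t+1}\binom{4t}{2t}\cdot
    \frac{\bigl(q!/(q/2)!\bigr)^2}{(2q)^q}\ .
\]
By Stirling's formula, up to factors polynomial in $t$, the quantities
$\binom{4t}{t}$, $\binom{4t}{2t}$, and $q!/(q/2)!$ equal $(2^8/3^3)^t$,
$2^{4t}$, and $(2q/\e)^{q/2}$, respectively. Therefore
\[
  \frac1p\le\left(\frac{3^6\,\e^{12}}{2^{20}}\right)^{t}q^{O(1)}\ .
\]
Multiply by \eqref{eq:size}, and note that
\[
  \frac{6^{24}}{5^{20}}\cdot\frac{3^6\,\e^{12}}{2^{20}}
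  =\frac{\e^{12}\cdot2^4\cdot3^{30}}{5^{20}}=\gamma^{12}\ .\qedhere
\]
\end{proof}

\section{Amplifying the gadget}\label{sec:amplification}

\subsection{A gadget for one block}

\begin{proposition}[Block gadget]\label{prop:block}
Let $q=12t$ and $m=q^4$. There is a gadget $\cG$ over $[m]$ that accepts every
word of $L_{q,m}$ and has $|\cG|\le\gamma^q q^{O(1)}$.
\end{proposition}

\begin{proof}
Say that $h:[m]\to C$ \emph{covers} a word $w$ if $h(w)$ is good. If
$w\in[m]^q$ is repetition-free and $h$ is uniformly random, then $h(w)$ is
uniform in $C^q$, so $h$ covers $w$ with probability $p$. By averaging, for
every set $X$ of such words, some $h$ covers at least $p|X|$ of them.

Start with all repetition-free words in $[m]^q$, and repeatedly choose such an
$h$ for the words not yet covered. At most $m^q\e^{-ps}$ words remain after $s$
rounds. We thus cover all of them with a family $\cH$ of at most
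$p^{-1}q\ln m+1$ maps. Put
\[
  \cG\triangleq\{h^{-1}(U):h\in\cH,\ U\in\cF\}\ .
\]
By Lemmas~\ref{lem:accept} and~\ref{lem:basic}(b), $\cG$ accepts every
repetition-free word of length $q$. It also accepts their prefixes, which form
$L_{q,m}$. Lemma~\ref{lem:count} bounds $|\cG|\le|\cH||\cF|$.
\end{proof}

\subsection{From one block to words of length \texorpdfstring{$k$}{k}}

We first shrink the alphabet with a classical hash family. Its short analysis is
included to keep the proof self-contained.

\begin{lemma}[Alphabet reduction~\cite{FKS}]\label{lem:fks}
If $m\ge k^2$, there is a family of fewer than $2n$ maps $f:[n]\to[m]$ such that
every set of at most $k$ symbols is mapped injectively by one of them.
\end{lemma}

\begin{proof}
Take a prime $\rho$ with $n<\rho\le2n$, and let
$f_a(x)\triangleq1+((ax\bmod\rho)\bmod m)$ for $a\in[\rho-1]$. Fix $x\ne x'$. As
$a$ varies, $d=a(x-x')\bmod\rho$ takes every value in $[\rho-1]$ once. If
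$f_a(x)=f_a(x')$, then $m$ divides $d$ or $\rho-d$, which happens for at most
$2(\rho-1)/m$ values of $a$. The pairs in a set of at most $k$ symbols thus
exclude at most $k(k-1)(\rho-1)/m<\rho-1$ values of $a$.
\end{proof}

\begin{proposition}[Full NFA]\label{prop:full}
The language $L_{k,n}$ has an acyclic NFA of size
$\gamma^k\,2^{O(\sqrt k\log(2k))}n^{O(1)}$.
\end{proposition}

\begin{proof}
Set
\[
  q\triangleq12\lceil\sqrt k\,\rceil,\qquad
  m\triangleq q^4\ge k^2,\qquad
  T\triangleq\lceil k/q\rceil\ ,
\]
and let $\cG$ be the gadget of Proposition~\ref{prop:block}.

\paragraph{Step 1: the automaton}
There is one \emph{branch} for each map $f$ from Lemma~\ref{lem:fks} and each
nondecreasing map $\pi:[m]\to[T]$. The states of a branch are the tuples
\[
  (i,U_1,\ldots,U_T)\in\{0,\ldots,k\}\times\cG^T\ ,
\]
and its initial state is $(0,\varnothing,\ldots,\varnothing)$. A transition on
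$x\in[n]$ requires $i<k$. It increments $i$ and, for $j=\pi(f(x))$, replaces
$U_j$ by any $V\in\cG$ with $U_j\xrightarrow{f(x)}V$. Every state accepts. We
obtain one NFA by identifying the initial states of all branches. The counter
$i$ makes this NFA acyclic, and every run stays in a single branch.

\paragraph{Step 2: soundness}
The counter excludes words longer than $k$. If a run read $x$ twice, then
coordinate $\pi(f(x))$ would follow a path in $\cG$ that reads $f(x)$ twice.
This contradicts Lemma~\ref{lem:basic}(a).

\paragraph{Step 3: completeness}
Let $w\in L_{k,n}$, and choose $f$ injective on its symbols. Since $k\le qT$, we
can cut $[m]$ into at most $T$ intervals, each containing at most $q$ symbols of
$f(w)$. Let $\pi$ number these intervals from left to right. The subsequence of
$f(w)$ in each interval belongs to $L_{q,m}$, so it labels a path from
$\varnothing$ in $\cG$. Interleaving these paths gives a run on $w$ in the
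branch $(f,\pi)$.

\paragraph{Step 4: size}
A nondecreasing map $\pi$ is determined by the sizes of its $T$ preimages, so
there are at most $2n(m+1)^T$ branches. A branch has $(k+1)|\cG|^T$ states. Only
one coordinate of $\cG^T$ moves on a given symbol, so each of these states has
at most $n|\cG|$ outgoing transitions. Hence
\begin{equation}\label{eq:total}
  |Q|+|\Delta|
  \le2n(m+1)^T(k+1)|\cG|^T\bigl(1+n|\cG|\bigr)
  \le\gamma^{q(T+1)}q^{O(T)}n^{O(1)}\ .
\end{equation}
The claim follows because $q(T+1)\le k+2q$ and $q,T=O(\sqrt k)$.
\end{proof}

\subsection{The numerical bound}

We have
\[
  \gamma^6=\e^6\cdot\frac{4\cdot3^{15}}{5^{10}}
  =\e^6\cdot\frac{57{,}395{,}628}{9{,}765{,}625}
  <404\cdot5.88<2400<3.66^6\ .
\]
Thus $\gamma<3.66$, and this strict inequality absorbs the subexponential factor
in Proposition~\ref{prop:full}. Moreover, $3.66^8<2^{15}$, so
$3.66<2^{1.875}<2^{1.96992}$. With the running-time bound of \ref{app:time},
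this proves Theorem~\ref{thm:main}.\qed

\section{Discussion}

Only Section~\ref{sec:balls} affects the exponential base, and we chose its
parameters to keep the arithmetic short. The sets $U_i$ in
Lemma~\ref{lem:accept} form a path for any nested sequence of centers $Z_i$
starting at $\varnothing$. It is natural to ask how much can be gained from more
than three centers. We do not know whether the base $2$ of the lower bound
in~\cite{BGZ} can be attained.

As with~\cite{BenBasat}, the result is about automaton size and gives no faster
algorithm for $k$-Path. That problem can already be solved deterministically in
time $2^{k+o(k)}n^{O(1)}$~\cite{Nederlof}.

\appendix

\section{Deterministic construction}\label{app:time}

The only step above that is not explicit is the choice, in
Proposition~\ref{prop:block}, of a map $h$ covering at least $p|X|$ words of
$X$. We make this choice by the method of conditional expectations. Fix
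$h(1),\ldots,h(m)$ in turn. Each time, select the color that maximizes the
expected number of covered words of $X$ when the unfixed values are uniformly
random. This expectation starts at $p|X|$ and never decreases, so the final map
is as required.

Each expectation is computed exactly by listing the at most $m^q$ words of $X$
and, for each word, the at most $(2q)^q$ colorings of its unfixed symbols.
Definition~\ref{def:good} can be tested in time $q^{O(1)}$. There are
$|\cH|=2^{O(q)}$ rounds, each needing $2qm$ expectations, and $\cF$ is listed by
scanning the $2^{2q}$ subsets of $C$. As $m=q^4$, we obtain $\cG$ in time
$q^{O(q)}=2^{O(\sqrt k\log(2k))}$.

The prime in Lemma~\ref{lem:fks} is found by trial division in time $n^{O(1)}$.
To output the NFA, go through every branch, every state of that branch, every
$x\in[n]$, and every $V\in\cG$, and test the transition rule in time $n^{O(1)}$.
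The number of tests is at most the middle expression in~\eqref{eq:total}. The
total time is therefore $\gamma^k\,2^{O(\sqrt k\log(2k))}n^{O(1)}$.

\end{document}
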